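\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\af}{\mathbf a}
\newcommand{\wt}{\widetilde}

\title{Left cells that star operations cannot separate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized $\tau$-invariant of an element of a Coxeter group records the descent sets that appear when star operations are applied to it. A modified form of a conjecture of Vogan, due to Geck--Halls and to Bonnaf\'e--Geck, asserts that this invariant and the two-sided Kazhdan--Lusztig cell together determine the left cell. For finite Coxeter groups with equal parameters, the remaining cases were the types $B_n$ and $D_n$. We show that the conjecture is false in type $D_n$ for $n\ge13$ and in type $B_n$ for $n\ge17$. We also show that the largest number of left cells sharing both invariants is $2^{n/2+o(n)}$, and that this is still so if one allows all isomorphisms between left cells of parabolic subgroups of any fixed rank in place of star operations.
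\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter group. Kazhdan and Lusztig \cite{KL} partitioned $W$ into left cells, which for a Weyl group parametrize the primitive ideals with trivial central character in the corresponding enveloping algebra. Each pair of noncommuting generators gives a partially defined involution on $W$, the star operation, which takes left cells to left cells. By recording the descent sets met along all sequences of these involutions, one obtains an invariant of left cells that is easy to compute. This is the generalized $\tau$-invariant, which goes back to Vogan \cite{V}.

Vogan proved that the invariant separates the left cells in type $A$. In general it does not, and it already fails in type $D_6$. Complete invariants in the classical types were obtained by Garfinkle \cite{Ga} and by McGovern and Pietraho \cite{MP}, using operators that can take two values; the one for type $D$ comes from \cite{GV}. Geck and Halls \cite[\S6]{GH} found that in the exceptional types, including $E_8$, the single-valued operations suffice once the value of Lusztig's $\af$-function is known, and they conjectured that this is always so. Bonnaf\'e and Geck \cite{BG} made the corresponding conjecture with the two-sided cell in place of the $\af$-value, and set up a framework in which parabolic subgroups of higher rank supply further operations. For finite $W$ with equal parameters, these papers leave open the types $B_n$ and $D_n$, apart from small ranks checked by computer. As far as we know, these cases have remained open.

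In this paper we settle the question in the negative. A related line of work is Green's study of star reducibility \cite{Gr}. His method is to inspect the outermost letters of an element in order to see whether a star operation can shorten it, and to isolate the configurations that prevent this. If an element of a simply laced group can be shortened all the way to a product of commuting generators, then the conjecture holds for it (Proposition \ref{positive}). Our counterexamples are elements that we call ``pinned''; in type $D$, one of Green's obstructions survives every sequence of star operations on them. They need not be fully commutative, and we control their outermost letters by Greene's theorem on monotone subsequences, where Green uses the Cartier--Foata normal form. Other work on elements that resist star reduction includes \cite{BCS, Gern}.

On pinned elements, the generalized $\tau$-invariant sees only the symmetric group inside $W$. We use this (Theorem \ref{explicit}) to exhibit an element $w$, in type $D_n$ for $n\ge13$ and in type $B_n$ for $n\ge17$, that has the same invariant and the same two-sided cell as $w^{-1}$, but not the same left cell.

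Finally (Theorem \ref{asymptotic}), we determine the size of the failure. In both types, the maximum number of left cells with a common two-sided cell and a common generalized $\tau$-invariant is $2^{n/2+O(\sqrt n\log n)}$. The same estimate holds for the finer invariants built from all parabolic subgroups of rank at most $k$, for any fixed $k$. Thus the conjecture cannot be repaired by enlarging the rank.

\section{Preliminaries}

Let $(W,S)$ be a finite Coxeter group, and let all parameters of its Hecke algebra be equal. We write $\sim_L$, $\sim_R$ and $\sim_{LR}$ for the cell relations, $\R(w)$ for the right descent set of $w$, and $\kappa(W)$ for the number of irreducible representations of $W$. We use the following standard facts \cite{L3}. The set $\R(w)$ is constant on left cells, and $\af$ is constant on two-sided cells. We have $w\sim_{LR}w^{-1}$. If $y\le_Lw$ and $\af(y)=\af(w)$, then $y\sim_Lw$. There are at most $\kappa(W)$ two-sided cells.

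For $I\subseteq S$, let $X_I$ be the set of shortest representatives of the cosets $wW_I$. We write $w=x\,\pi_I(w)$ with $x\in X_I$ and $\pi_I(w)\in W_I$. If $I\subseteq J$, then $\pi_I\pi_J=\pi_I$.

Let $s,t\in S$ be noncommuting generators, and let $\D(s,t)$ be the set of $w$ such that $\R(w)$ contains exactly one of $s$ and $t$. This set is partitioned into the strings
\[
xs,\ xst,\ xsts,\ \ldots\qquad\text{and}\qquad xt,\ xts,\ xtst,\ \ldots\qquad(x\in X_{\{s,t\}}),
\]
each with $m(s,t)-1$ terms. The \emph{star operation} $w\mapsto\wt w$ for $\{s,t\}$ is the involution of $\D(s,t)$ that reverses every string \cite[\S10]{L2}. If $m(s,t)=3$, then $\wt w$ is the unique element of $\{ws,wt\}\cap\D(s,t)$, as in \cite{KL}.

\begin{definition}
Let $\approx$ be the coarsest equivalence relation on $W$ such that $w\approx w'$ implies
\begin{enumerate}
\item[(i)] $\R(w)=\R(w')$, and
\item[(ii)] $\wt w\approx\wt{w'}$ for every pair $\{s,t\}$ with $w\in\D(s,t)$.
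\end{enumerate}
If $w\approx w'$, we say that $w$ and $w'$ have the same \emph{generalized $\tau$-invariant}.
\end{definition}

\begin{conjecture}[see \cite{GH,BG}]\label{conj}
If $w\approx w'$ and $w\sim_{LR}w'$, then $w\sim_Lw'$.
\end{conjecture}

The converse implication is known. The version of the conjecture that assumes $\af(w)=\af(w')$ in place of $w\sim_{LR}w'$ is stronger, so a counterexample to Conjecture \ref{conj} refutes both.

\begin{definition}
Let $I\subseteq S$. An \emph{$I$-move} is a bijection $f:\Gamma\to\Gamma'$ between left cells of $W_I$ such that $f(u)\sim_Ru$ in $W_I$ for all $u\in\Gamma$, and such that the induced bijection of Kazhdan--Lusztig bases is an isomorphism of cell modules. We extend $f$ to $X_I\Gamma$ by setting $f(xu)=xf(u)$.
\end{definition}

For example, the star operation for $\{s,t\}$ consists of two $\{s,t\}$-moves, one for each left cell of $\langle s,t\rangle$ contained in $\D(s,t)$.

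\begin{theorem}\label{induction}
Let $I\subseteq S$, and let $\Gamma$ be a left cell of $W_I$.
\begin{enumerate}
\item[(i)] The set $X_I\Gamma$ is a union of left cells of $W$, and the sum of their representations is induced from that of $\Gamma$. In particular, $w\sim_Lw'$ implies $\pi_I(w)\sim_L\pi_I(w')$.
\item[(ii)] If $f$ is an $I$-move with domain $\Gamma$, then its restriction to any left cell of $W$ contained in $X_I\Gamma$ is an $S$-move.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), see \cite{BV2,Ge1}. For (ii), see \cite[\S3]{Ge2} or \cite{BG}; the condition on right cells follows from \cite[Proposition 9.11]{L3}.
\end{proof}

\begin{theorem}[Lusztig]\label{classical}
Let $\Gamma$ be a left cell in a Weyl group of type $B_n$ or $D_n$. Then the representation afforded by $\Gamma$ is multiplicity free, and every element of $\Gamma\cap\Gamma^{-1}$ is an involution or the identity.
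\end{theorem}

\begin{proof}
See \cite[Chapter 12]{L1}, and also \cite{Ge3}.
\end{proof}

By a \emph{word} we mean a finite sequence $v=v_1\cdots v_n$ of distinct integers. We write $v_{\ge a}$ and $v_{\le a}$ for the subwords consisting of the letters $\ge a$ and $\le a$. Let $i_k(v)$ (respectively, $d_k(v)$) be the maximum size of a union of $k$ disjoint, possibly empty, increasing (respectively, decreasing) subsequences of $v$, and put $i=i_1$ and $d=d_1$.

Let $P(v)$ and $Q(v)$ be the Robinson--Schensted insertion and recording tableaux; their common shape is the \emph{shape} of $v$. We write $Q|_p$ for the subtableau of $Q$ with entries $1,\dots,p$. A \emph{Knuth move} replaces three consecutive letters according to $bac\leftrightarrow bca$ or $acb\leftrightarrow cab$, where $a<b<c$. The following facts may be found in \cite{Fu,Gre}.

\begin{theorem}\label{words}
\begin{enumerate}
\item[(i)] Two words are related by Knuth moves if and only if they have the same insertion tableau. If they are so related, then so are their subwords consisting of the letters in any given interval.
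\item[(ii)] {\rm(Greene)} The numbers $i_k(v)$ and $d_k(v)$ are the numbers of boxes in the first $k$ rows and in the first $k$ columns of the shape of $v$.
\item[(iii)] The tableau $Q(v)$ determines the descents of $v$, the positions at which a Knuth move applies, and the recording tableau of the result of each such move.
\item[(iv)] We have $Q(v_1\cdots v_p)=Q(v)|_p$. The tableau $Q(v_{p+1}\cdots v_n)$ is the rectification of the rest of $Q(v)$, with its entries lowered by $p$.
\item[(v)] If $v$ is a permutation, then $Q(v)=P(v^{-1})$.
\end{enumerate}
\end{theorem}

In the symmetric group $\mathfrak S_n$, the left cells are the fibres of $Q$ and the right cells are the fibres of $P$. The left cells afford the irreducible representations labelled by their shapes (up to transposition, depending on conventions), and they coincide with the classes of $\approx$ \cite{KL,V}.

We denote by $W_n$ the Weyl group of type $B_n$ or $D_n$, and we write its elements as words $w=w_1\cdots w_n$, where $w_j=w(j)$; see \cite[Chapter 8]{BB}. These words are the signed permutations, with an even number of negative letters in type $D$. For $j\ge1$, right multiplication by $s_j$ exchanges $w_j$ and $w_{j+1}$, and $s_j\in\R(w)$ if and only if $w_j>w_{j+1}$. The remaining generator is described as follows.
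\begin{itemize}
\item In type $B$, $s_0$ negates $w_1$, and $s_0\in\R(w)$ if and only if $w_1<0$.
\item In type $D$, $s_0$ replaces $w_1,w_2$ by $-w_2,-w_1$, and $s_0\in\R(w)$ if and only if $w_1+w_2<0$. It commutes with all generators except $s_2$.
\end{itemize}

For $j\ge1$, the star operation for $\{s_j,s_{j+1}\}$ is the Knuth move in positions $j,j+1,j+2$. The component of $w$ in $\mathfrak S_n=\langle s_1,\dots,s_{n-1}\rangle$ is the permutation whose letters have the same relative order as those of $w$. It follows that $Q(w)$ is constant on the classes of $\approx$, and in particular on left cells. For $p\ge2$, we identify $W_p$ with $\langle s_0,\dots,s_{p-1}\rangle$ and write $\pi_p(w)$ for the component of $w$ in $W_p$. It depends only on the first $p$ letters of $w$, and $Q(\pi_p(w))=Q(w)|_p$.

\section{Star reduction and pinned words}

Following \cite{Gr}, we say that $w$ is \emph{star reducible} to $y$ if $y$ can be reached from $w$ by left and right star operations that decrease length. We use this notion only in simply laced groups. The next result, whose proof is of a familiar kind, tells us where not to look for a counterexample.

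\begin{proposition}\label{positive}
Let $W$ be finite and simply laced, and let $w$ be star reducible to a product of commuting generators. If $w'\approx w$ and $\af(w')=\af(w)$, then $w'\sim_Lw$. In particular, this holds whenever $w$ is fully commutative.
\end{proposition}

\begin{proof}
We use induction on the number of reductions. If $w$ is itself a product of commuting generators, then $\R(w')=\R(w)$ shows that $w'$ has a reduced expression ending in $w$. Hence $w'\le_Lw$, and so $w'\sim_Lw$.

A left star operation keeps $w$ in its left cell, so it affects neither the hypotheses nor the conclusion. A right star operation defined on $w$ is also defined on $w'$, and we apply it to both. By Theorem \ref{induction} (ii), it preserves $\af$-values and permutes left cells, so the inductive hypothesis applies.

The last assertion follows from \cite[Lemma 5.6]{Gr}, which rests on an argument of Fan \cite{Fa}.
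\end{proof}

We now construct words whose first letters cannot be dislodged.

\begin{definition}\label{pinned}
Let $a<b$ be letters of a word $v$. We say that $v$ is \emph{pinned at $a$} if
\[
i(v_{\ge a})=i(v)\quad\text{and}\quad d(v_{\le a})=d(v).
\]
(The letter $b$ plays no part in this condition.) We say that $v$ is \emph{pinned at $(a,b)$} if, in addition,
\[
i(v_{\ge b})\ge i(v)-1\quad\text{and}\quad d_2(v_{\le b})=d_2(v).
\]
\end{definition}

\begin{lemma}\label{first}
Both properties in Definition \ref{pinned} are preserved by Knuth moves. If $v$ is pinned at $a$, then $v_1=a$. If $v$ is pinned at $(a,b)$, then either $v_2=b$ or $v_2<a$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{words} (i) and (ii).

If $v_1<a$, then $v_1$ can be placed in front of a longest increasing subsequence of $v_{\ge a}$. If $v_1>a$, it can be placed in front of a longest decreasing subsequence of $v_{\le a}$. Either case contradicts the definition, so $v_1=a$.

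Now let $v$ be pinned at $(a,b)$. If $a<v_2<b$, then $v_1v_2$ followed by a longest increasing subsequence of $v_{\ge b}$ is increasing and has more than $i(v)$ letters. If $v_2>b$, choose two disjoint decreasing subsequences of $v_{\le b}$ with $d_2(v)$ letters in all. One of them avoids $v_1$, and so can be extended by $v_2$. Both cases are impossible.
\end{proof}

\begin{proposition}\label{typeD}
In type $D_n$, let $Y_D$ be the set of elements that are pinned at $1$ or at $-1$. If $w,w'\in Y_D$ and $Q(w)=Q(w')$, then $w\approx w'$.
\end{proposition}

\begin{proof}
Let $w\in Y_D$. Since $|w_1|=1$, each of the conditions $w_1>w_2$ and $w_1+w_2<0$ is equivalent to $w_2<0$. Thus $s_0\in\R(w)$ if and only if $s_1\in\R(w)$. It follows that $Q(w)$ determines $\R(w)$, and that $Y_D\cap\D(s_0,s_2)=Y_D\cap\D(s_1,s_2)$.

Suppose that $w$ lies in this intersection, and let $y$ be its image under the star operation for $\{s_1,s_2\}$. By Lemma \ref{first}, we have $y\in Y_D$ and $y_1=w_1$. This excludes $y=ws_1$, so $y=ws_2$. Since $y\in Y_D\cap\D(s_1,s_2)\subseteq\D(s_0,s_2)$, the element $y$ is also the image of $w$ under the star operation for $\{s_0,s_2\}$.

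Every star operation therefore acts on $Y_D$ as a Knuth move. It preserves $Y_D$, and its effect on $Q(w)$ depends only on $Q(w)$. Call two elements of $W_n$ related if they are equal, or if they both lie in $Y_D$ and have the same recording tableau. We have shown that this equivalence relation has the two defining properties of $\approx$, so it is contained in $\approx$.
\end{proof}

\begin{remark}
The commuting generators $s_0$ and $s_1$ have the common neighbour $s_2$. When a reduced expression ends in $s_2s_0s_1$ and $s_2$ is not a descent, neither $s_0$ nor $s_1$ need be removable by a star operation. This is the configuration of \cite[Theorem 4.1 (iv)]{Gr}, read from the right. The proof above shows that on $Y_D$ it is never cleared: the two generators enter and leave $\R(w)$ together, and no right star operation multiplies by either of them.
\end{remark}

\begin{proposition}\label{typeB}
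In type $B_n$, let $Y_B$ be the set of elements that are pinned at $(-1,2)$ or at $(-2,-1)$. If $w,w'\in Y_B$ and $Q(w)=Q(w')$, then $w\approx w'$.
\end{proposition}

\begin{proof}
Let $w\in Y_B$. Then $w_1<0$, so $s_0\in\R(w)$, and $Q(w)$ determines $\R(w)$. Knuth moves preserve $Y_B$, and their effect on $Q(w)$ depends only on $Q(w)$.

It remains to consider the star operation for $\{s_0,s_1\}$. If $w\in\D(s_0,s_1)$, then $w_1<w_2$, so Lemma \ref{first} shows that $(w_1,w_2)$ is $(-1,2)$ or $(-2,-1)$. The string through $w$ consists of the three words that begin with
\[
(-1,2),\qquad(2,-1),\qquad(-2,-1)
\]
and agree with $w$ thereafter. The star operation exchanges the first and the last of these. All later letters have absolute value at least $3$, so the letters of $w$ and of $\wt w$ have the same relative order. Hence $\wt w\in Y_B$ and $Q(\wt w)=Q(w)$. We conclude as in Proposition \ref{typeD}.
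\end{proof}

\section{Moves of bounded rank}

In \S3, we show that pinning a longer initial segment defeats all moves of bounded rank. The following relation is modelled on the Vogan classes of \cite{BG}.

\begin{definition}
For $k\ge2$, let $\approx_k$ be the coarsest equivalence relation on $W$ with the following property. If $w\approx_kw'$ and $|I|\le k$, then $\pi_I(w)$ and $\pi_I(w')$ lie in the same left cell $\Gamma$ of $W_I$, and $f(w)\approx_kf(w')$ for every $I$-move $f$ with domain $\Gamma$.
\end{definition}

By Theorem \ref{induction}, $w\sim_Lw'$ implies $w\approx_kw'$. Since star operations are made of moves, $w\approx_kw'$ implies $w\approx w'$.

For the rest of \S3, we fix $k\ge2$ and put
\[
K=k+2,\qquad m=K^2,\qquad \rho=(K^K).
\]
Thus $\rho$ is the square shape with $m$ boxes. We assume that $n\ge m$. The letter $p$ always denotes an integer with $2\le p\le K$.

\begin{lemma}\label{replace}
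\begin{enumerate}
\item[(i)] Let $C$ be an interval of integers. Suppose that the subword of $v$ formed by the letters in $C$ is replaced, in the same positions, by another word with letters in $C$ and the same recording tableau. Then $Q(v)$ is unchanged.
\item[(ii)] Let $b$ be a word of shape $\rho$. The shapes of $b_1\cdots b_p$ and of $b_{p+1}\cdots b_m$ determine each other, and $Q(b_{p+1}\cdots b_m)$ determines the positions of the entries $p+1,\dots,m$ in $Q(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace all letters by their ranks and pass to inverse permutations. The two resulting words differ in a single consecutive factor. The two versions of this factor have the same letters and, by Theorem \ref{words} (v), the same insertion tableau. They are therefore related by Knuth moves, and (i) follows from Theorem \ref{words} (i) and (v).

For (ii), let $\sigma$ be the shape of $b_1\cdots b_p$. The skew shape $\rho/\sigma$ is the rotation through $180^\circ$ of a partition $\sigma^\vee$, and $\sigma\mapsto\sigma^\vee$ is injective. Its skew Schur function is the Schur function of $\sigma^\vee$, so rectification is a bijection from the standard tableaux of shape $\rho/\sigma$ to those of shape $\sigma^\vee$. Now apply Theorem \ref{words} (iv).
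\end{proof}

Let $E$ be the irreducible representation of $\mathfrak S_m$ labelled by $\rho$, regarded as a representation of $W_m$ by forgetting signs. Let $Z\subseteq W_m$ be the union of the left cells whose representations contain $E$.

\begin{lemma}\label{Z}
\begin{enumerate}
\item[(i)] Every element of $Z$ has shape $\rho$. For each standard tableau $T$ of shape $\rho$, the set $\{b\in Z:Q(b)=T\}$ is a single left cell.
\item[(ii)] The set $Z$ is stable under all moves, and in particular under Knuth moves.
\item[(iii)] For $b\in Z$, the left cell of $\pi_p(b)$ in $W_p$ depends only on $Q(b)|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be any standard tableau with $m$ boxes. By Theorem \ref{induction} (i), the set $\{b\in W_m:Q(b)=T\}$ is a union of left cells, and it affords the representation induced from the corresponding irreducible representation of $\mathfrak S_m$. By Frobenius reciprocity, $E$ occurs in it once if $T$ has shape $\rho$, and not at all otherwise. (As $\rho$ equals its transpose, the labelling convention is immaterial.) This proves (i). Part (ii) follows from Theorem \ref{induction} (ii).

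For (iii), let $b,b'\in Z$ satisfy $Q(b)|_p=Q(b')|_p$. By Lemma \ref{replace} (ii), the words formed by their last $m-p$ letters have the same shape. By applying Knuth moves to the last $m-p$ letters of $b'$, we may arrange that these two words have the same recording tableau. This keeps $b'$ in $Z$ and does not change $\pi_p(b')$. Lemma \ref{replace} (ii) now gives $Q(b)=Q(b')$, so $b\sim_Lb'$ by (i). Theorem \ref{induction} (i) completes the proof.
\end{proof}

\begin{definition}
For $w\in W_n$, let $\beta(w)$ be the subword formed by the letters in $[-m,m]$. Let $Y$ be the set of $w\in W_n$ such that
\[
\beta(w)\in Z,\qquad i_K(w_{\ge-m})=i_K(w),\qquad d_K(w_{\le m})=d_K(w).
\]
\end{definition}

\begin{lemma}\label{Y}
The set $Y$ is stable under Knuth moves. If $w\in Y$, then the first $K$ letters of $w$ are also the first $K$ letters of $\beta(w)$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{words} (i), (ii) and Lemma \ref{Z} (ii).

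Suppose that $w_j<-m$ for some $j\le K$. Choose $K$ disjoint increasing subsequences of $w_{\ge-m}$ with $i_K(w)$ letters in all. At most $j-1<K$ of them contain one of $w_1,\dots,w_{j-1}$. Any of the others can be extended by $w_j$, which is a contradiction. The case $w_j>m$ is excluded in the same way, using decreasing subsequences.
\end{proof}

\begin{lemma}\label{headmove}
Let $w\in Y$, and let $f:\Gamma\to\Gamma'$ be a move of $W_p$ with $\pi_p(w)\in\Gamma$. Let $T$ be the common recording tableau of the elements of $\Gamma'$. Then $f(w)\in Y$, and $Q(f(w))$ is obtained from $Q(w)$ by replacing $Q(w)|_p$ with $T$.
\end{lemma}

\begin{proof}
Put $b=\beta(w)$. By Lemma \ref{Y}, the words $w$ and $b$ have the same first $p$ letters, so $\pi_p(w)=\pi_p(b)$, and $f$ changes these letters in the same way in both words. Hence $f(w)$ is obtained from $w$ by replacing the subword $b$, in the same positions, with $f(b)$.

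By Lemma \ref{Z}, we have $f(b)\in Z$, so $f(b)$ has shape $\rho$. It has the same last $m-p$ letters as $b$, and $Q(f(b))|_p=T$. By Lemma \ref{replace} (ii), the tableau $T$ has the same shape as $Q(b)|_p=Q(w)|_p$, and $Q(f(b))$ is obtained from $Q(b)$ by replacing $Q(b)|_p$ with $T$.

Apply Knuth moves to the first $p$ letters of $w$ to obtain a word $y$ with $Q(y)|_p=T$. Then $y\in Y$. The insertion tableau of the first $p$ letters has not changed, so $Q(y)$ is $Q(w)$ with $Q(w)|_p$ replaced by $T$. For the same reason, $Q(\beta(y))=Q(f(b))$.

The word $f(w)$ is obtained from $y$ by replacing $\beta(y)$ with $f(b)$. We apply Lemma \ref{replace} (i), with $C=[-m,m]$, to each of the words $y$, $y_{\ge-m}$ and $y_{\le m}$. It shows that $Q(f(w))=Q(y)$ and, by Greene's theorem, that $f(w)$ satisfies the two equalities in the definition of $Y$.
\end{proof}

\begin{proposition}\label{deep}
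If $w,w'\in Y$ and $Q(w)=Q(w')$, then $w\approx_kw'$.
\end{proposition}

\begin{proof}
As in Proposition \ref{typeD}, it is enough to prove the following for $|I|\le k$: the components $\pi_I(w)$ and $\pi_I(w')$ lie in the same left cell, and every $I$-move with this domain takes $w$ and $w'$ to elements of $Y$ with equal recording tableaux.

One of the $k+1$ generators $s_2,\dots,s_K$, say $s_p$, does not lie in $I$. Put $J=S\setminus\{s_p\}$, so that $W_J=W_p\times\mathfrak S_{n-p}$. By Theorem \ref{induction}, applied in $W_J$, it suffices to prove the assertion with $J$ in place of $I$.

The left cell of $\pi_J(w)$ is a product $\Gamma_1\times\Gamma_2$. The factor $\Gamma_1$ is determined by $Q(w)$, by Lemmas \ref{Z} (iii) and \ref{Y}. So is $\Gamma_2$, by Theorem \ref{words} (iv). Thus $\pi_J(w')$ lies in the same left cell.

Let $f:\Gamma_1\times\Gamma_2\to\Gamma_1'\times\Gamma_2'$ be a $J$-move. In a symmetric group, a left cell and a right cell have at most one element in common. Therefore $f$ has the form
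\[
f(u,v)=(f_v(u),v^*),
\]
where $v^*$ is the unique element of $\Gamma_2'$ in the right cell of $v$, and the map $v\mapsto v^*$ is injective. It follows that $f$ maps $\Gamma_1\times\{v\}$ onto $\Gamma_1'\times\{v^*\}$. These two sets span submodules for the Hecke algebra of $W_p$, so each $f_v:\Gamma_1\to\Gamma_1'$ is a move of $W_p$. The map $v\mapsto v^*$ is effected by a sequence of Knuth moves whose positions can be chosen to depend only on $\Gamma_2$ and $\Gamma_2'$.

Thus $f(w)$ and $f(w')$ are obtained by applying moves $\Gamma_1\to\Gamma_1'$, possibly different ones, followed by Knuth moves in the same positions. By Lemma \ref{headmove}, the first step gives two elements of $Y$ with the same recording tableau. By Lemma \ref{Y} and Theorem \ref{words} (iii), the second step preserves this.
\end{proof}

The last result of \S3 shows that $Y$ is large.

\begin{lemma}\label{large}
Put $L=\lceil3\sqrt n\,\rceil$ and $r=m+2KL$. If $r<n$, then
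\[
|Y|\ge\frac{2^{n-2}\,n!}{(2n)^r}.
\]
\end{lemma}

\begin{proof}
Fix an element $b\in Z$. Fix a word $c^+$ on the letters $m+1,\dots,m+KL$ whose shape has $K$ rows of length $L$. Fix a word $c^-$ on the letters $-r,\dots,-(m+KL+1)$ whose shape has $K$ columns of length $L$. Let $z$ be the concatenation $b\,c^+c^-$.

An increasing subsequence of $z$ lies in $bc^+$ or in $c^-$, and a decreasing one cannot meet both $b$ and $c^+$. Hence $i(z)\le K+L$ and $d(z)\le K+L$.

Let $u$ be a word whose letters have absolute values $r+1,\dots,n$, each occurring once, and suppose that $i(u)\le L$ and $d(u)\le L$. In type $D$, suppose also that $zu$ has an even number of negative letters. We claim that $w=zu$ lies in $Y$. Certainly $\beta(w)=b$.

Let $u^+$ and $u^-$ be the subwords of positive and of negative letters of $u$. The word $w_{\ge-m}=b\,c^+u^+$ consists of three blocks with increasing values, so
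\[
i_K(w_{\ge-m})=K^2+KL+i_K(u^+).
\]
An increasing subsequence of $w$ that meets $u^-$ lies entirely in $u$, and has at most $L$ letters. Any other increasing subsequence has at most $K+L$ letters in $z$ and the rest in $u^+$. Hence $i_K(w)\le K(K+L)+i_K(u^+)=i_K(w_{\ge-m})$, and equality must hold. The same argument, with $w_{\le m}=b\,c^-u^-$ and the roles of $u^+$ and $u^-$ exchanged, gives $d_K(w)=d_K(w_{\le m})$. This proves the claim.

Put $q=n-r$. There are at least $2^{q-1}$ permitted sets of letters for $u$. Among the $q!$ arrangements of one such set, the proportion with an increasing subsequence of length $L$ is at most
\[
\binom qL\frac1{L!}\le\Bigl(\frac{e^2q}{L^2}\Bigr)^L\le\Bigl(\frac{e^2}9\Bigr)^L<\frac14,
\]
since $n\ge16$ and so $L\ge12$. The same bound holds for decreasing subsequences. Therefore $|Y|\ge2^{q-2}q!$, and the result follows because $q!\ge n!/n^r$.
\end{proof}

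\section{Main results}

We can now give the counterexamples.

\begin{theorem}\label{explicit}
Let $W$ be of type $D_n$ with $n\ge13$, or of type $B_n$ with $n\ge17$. Then there exists $w\in W$ such that
\[
w\approx w^{-1},\qquad w\sim_{LR}w^{-1},\qquad w\not\sim_Lw^{-1}.
\]
In particular, Conjecture \ref{conj} is false for $W$.
\end{theorem}

\begin{proof}
We always have $w\sim_{LR}w^{-1}$. If $w\ne w^{-1}$, then $w\not\sim_Lw^{-1}$ by Theorem \ref{classical}. By Propositions \ref{typeD} and \ref{typeB}, it is therefore enough to find $w\ne w^{-1}$ such that $w$ and $w^{-1}$ have the same recording tableau and both lie in $Y_D$ (respectively, $Y_B$).

We display words as arrays, to be read row by row from the top. In type $D_{13}$, take
\[
w=\begin{array}{rrrr}
1&2&7&11\\
-10&-6&3&8\\
&-13&-9&4\\
&&-12&-5
\end{array}
\qquad\text{so that}\qquad
w^{-1}=\begin{array}{rrrr}
1&2&7&11\\
-13&-6&3&8\\
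&-10&-5&4\\
&&-12&-9
\end{array}.
\]
This element has six negative letters. In type $B_{17}$, take
\[
w=\begin{array}{rrrrr}
-1&2&3&9&14\\
-13&-8&-7&4&10\\
&-17&-12&-11&5\\
&&-16&-15&-6
\end{array}
\quad\text{so that}\quad
w^{-1}=\begin{array}{rrrrr}
-1&2&3&9&14\\
-17&-8&-7&4&10\\
&-13&-12&-6&5\\
&&-16&-15&-11
\end{array}.
\]

In each of the four arrays, the rows increase from left to right and the columns decrease from top to bottom. Let $\nu_1,\dots,\nu_4$ be the row lengths. The word formed by the first $j$ rows is partitioned into increasing subsequences of lengths $\nu_1,\dots,\nu_j$, and also into decreasing subsequences whose lengths form the conjugate partition. By Greene's theorem, its shape is $(\nu_1,\dots,\nu_j)$. The recording tableau is therefore the tableau of shape $\nu$ filled with $1,2,3,\dots$ row by row. In both types, it follows that $Q(w)=Q(w^{-1})$.

In type $D_{13}$, both words have shape $(4,4,3,2)$, so $i=d=4$. Their common first row is an increasing subsequence of length $4$ beginning with $1$. The sequences
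\[
(1,-6,-9,-12)\ \text{ in }w,\qquad(1,-6,-10,-12)\ \text{ in }w^{-1}
\]
are decreasing subsequences of length $4$ beginning with $1$. Hence both words are pinned at $1$.

In type $B_{17}$, both words have shape $(5,5,4,3)$, so $i=5$, $d=4$ and $d_2=8$. Their common first row verifies the two conditions on increasing subsequences in Definition \ref{pinned}, with $(a,b)=(-1,2)$. The two conditions on decreasing subsequences are verified by
\begin{align*}
&(-1,-7,-11,-15)\ \text{ and }\ (2,-8,-12,-16)\quad\text{in }w,\\
&(-1,-7,-12,-15)\ \text{ and }\ (2,-8,-13,-16)\quad\text{in }w^{-1}.
\end{align*}
Hence both words are pinned at $(-1,2)$.

For larger $n$, append the missing positive letters to $w$ in increasing order. This has the same effect on $w^{-1}$, and it adds the same boxes to the first row of both recording tableaux. Each appended letter raises by one the values of $i$ that occur in Definition \ref{pinned}, and leaves the values of $d$ and $d_2$ unchanged. The extended words therefore have the required properties.
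\end{proof}

Let $N(n)$ be the maximum number of left cells of $W_n$ that lie in a single two-sided cell and a single class of $\approx$. Define $N_k(n)$ in the same way, using $\approx_k$. In these terms, Conjecture \ref{conj} asserts that $N(n)=1$.

\begin{theorem}\label{asymptotic}
There is an absolute constant $C$ such that, in both types $B_n$ and $D_n$, and for all $k\ge2$ and $n\ge4$, we have
\[
2^{\,n/2-Ck\sqrt n\,\log n}\ \le\ N_k(n)\ \le\ N(n)\ \le\ 2^{\,n/2+C\sqrt n}.
\]
In particular, for each fixed $k$, both $N_k(n)$ and $N(n)$ are of the form $2^{n/2+O(\sqrt n\log n)}$.
\end{theorem}

\begin{proof}
The middle inequality holds because $\approx_k$ refines $\approx$. Put $\kappa=\kappa(W_n)$. The irreducible representations of $W_n$ are indexed by pairs of partitions, with at most two for each pair, so $\kappa=e^{O(\sqrt n)}$. Likewise $\kappa(\mathfrak S_n)=e^{O(\sqrt n)}$.

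We first prove the upper bound. The elements of a class of $\approx$ have a common recording tableau $T$. By Theorem \ref{induction} (i), the left cells with recording tableau $T$ together afford the character induced from an irreducible character $\chi$ of $\mathfrak S_n$. Write this character as $\sum_\psi\mu_\psi\psi$, where $\psi$ runs over the irreducible characters of $W_n$. The number of left cells in question is at most $\sum_\psi\mu_\psi$. By Frobenius reciprocity, $\psi(1)\ge\mu_\psi\chi(1)$, and so
\[
\sum_\psi\mu_\psi^2\le\sum_\psi\frac{\mu_\psi\psi(1)}{\chi(1)}=[W_n:\mathfrak S_n]\le2^n.
\]
The Cauchy--Schwarz inequality now gives $N(n)\le(2^n\kappa)^{1/2}$.

For the lower bound, we use the notation of \S3. If $r\ge n$, then $k$ is at least a positive constant multiple of $\sqrt n$, and the bound is trivial for a suitable $C$. We may therefore assume that $r<n$, in which case $K\le\sqrt n$ and $r=O(k\sqrt n)$.

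By Theorem \ref{classical}, a left cell has at most $\sum_\psi\psi(1)\le(\kappa\,2^nn!)^{1/2}$ elements. By Lemma \ref{large}, the number of left cells that meet $Y$ is at least
\[
\frac{2^{n-2}\,n!}{(2n)^r\,(\kappa\,2^nn!)^{1/2}}=2^{n/2}\,(n!)^{1/2}\,e^{-O(k\sqrt n\log n)}.
\]
There are at most $\kappa$ two-sided cells, and at most $(\kappa(\mathfrak S_n)\,n!)^{1/2}$ standard tableaux with $n$ boxes. Consequently, at least $2^{n/2}e^{-O(k\sqrt n\log n)}$ of the left cells that meet $Y$ have a common two-sided cell and a common recording tableau. By Proposition \ref{deep}, they lie in a single class of $\approx_k$.
\end{proof}

\begin{remark}
The number $2^{n/2}$ is also the exponential order of the largest Littlewood--Richardson coefficient of size $n$. The dimension estimates above are of the kind used for that problem; see \cite{PPY}.
\end{remark}

\section{Concluding remarks}

By Theorem \ref{asymptotic}, any function that is added to the generalized $\tau$-invariant in order to separate the left cells of $W_n$ must take at least $2^{n/2-o(n)}$ values. Moves of rank $k$ do not change this estimate as long as $k=o(\sqrt n/\log n)$. There is no conflict with \cite{Ga,MP}, because the operators used there can take two values and can relate left cells with nonisomorphic modules, so they are not moves. Our results show that these operators cannot be replaced by moves of bounded rank, even when the two-sided cell is known.

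Under the dictionary between cells and primitive ideals \cite{BV1}, Theorem \ref{explicit} has the following consequence. For $n\ge13$, the enveloping algebra of $\mathfrak{so}_{2n}(\mathbb C)$ has two distinct primitive ideals with trivial central character that have the same associated variety and the same generalized $\tau$-invariant in the sense of \cite{V}.

We do not know whether $13$ and $17$ are the least ranks in which Conjecture \ref{conj} fails. We have also not considered type $B_n$ with unequal parameters, where our arguments would need a substitute for Theorem \ref{classical}.

\end{document}
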